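\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Maj}{\mathcal M}
\newcommand{\Nor}{\mathcal N}
\newcommand{\bj}{\mathbf j}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\HL}{HL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Exact Sets of Monomial Convergence on $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The set of monomial convergence of a space of holomorphic functions consists
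of the points at which the power series of every function in the space
converges absolutely. For the $m$-homogeneous polynomials on $\ell_p$,
$m\ge2$, this set was known for $p=1$ and $p=\infty$. We determine it for all
$1<p<\infty$, which solves a problem left open by Defant, Maestre and Prengel.
It is the Lorentz space $\ell_{q,\max\{m,p\}}$, where
$\frac1q=\frac1p+(1-\frac1m)(1-\frac1{\min\{p,2\}})$. The result follows from a
two-sided estimate that is uniform in the degree, and which also gives the
corresponding set for entire functions of bounded type. The main tool is the
coefficient-dependent rescaling of Pellegrino and Teixeira. With the same tool
we compute the optimal summability exponent for the coefficients of
multilinear forms on $\ell_{p_1}\times\cdots\times\ell_{p_m}$ along an
arbitrary set of indices, a problem studied by Bayart.
\end{abstract}

\maketitle
\tableofcontents

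\part{Introduction and proof mechanisms}

\section{Introduction}

In 1913 Bohr translated the absolute convergence problem for Dirichlet series
into a question about power series in infinitely many variables \cite{Bohr}:
at which points does the expansion of every bounded function converge
absolutely? For a space $\mathcal F$ of holomorphic functions on a complex
sequence space, these points form the \emph{set of monomial convergence}
\[
 \mon\mathcal F:=\Bigl\{z\in\C^\N:\ \sum_\alpha|a_\alpha(f)z^\alpha|<\infty
 \text{ for every }f\in\mathcal F\Bigr\},
\]
where the $a_\alpha(f)$ are the Taylor coefficients of $f$. The basic case is
the space $\Pol(^m\ell_p)$ of continuous $m$-homogeneous polynomials on
$\ell_p$. For $p=\infty$, the critical exponent was found by Toeplitz in degree
two \cite{Toeplitz} and by Bohnenblust and Hille in every degree \cite{BH}.
Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite{BDFMS} later
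identified the set itself as the Lorentz space $\ell_{2m/(m-1),\infty}$. For
$p=1$ the set is $\ell_1$, by a theorem of Ryan \cite{Ryan}.

The study of $1<p<\infty$ was begun by Defant, Maestre and Prengel \cite{DMP};
see also \cite{DGMS}. They proved that
$\mon\Pol(^m\ell_p)\subset\ell_{q,\infty}$, with $q$ as in \eqref{eq:q} below,
and left the exact description open. For $p\ge2$, the theorem of \cite{BDFMS}
implies that the set contains
$\ell_p\cdot\ell_{2m/(m-1),\infty}=\ell_{q,p}$. For $1<p<2$, Bayart, Defant and
Schl\"uters \cite{BDS} showed that it contains $\ell_{q-\varepsilon}$ for every
small $\varepsilon>0$. Galicer, Mansilla, Muro and Sevilla-Peris \cite{GMMS}
improved this to $\ell_q$ and, for large $m$, to a Lorentz space with second
index of order $m/\log m$. To our knowledge these are the best inclusions
available. For recent work on monomial expansions in general sequence spaces
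we refer to \cite{Grando,Wang}.

The gap between these inclusions comes from the interaction of variables of
very different sizes. We close it with an idea of Pellegrino and Teixeira
\cite{PT}. To estimate Hardy--Littlewood constants, they normalize the
coefficients of a polynomial to a probability distribution, rescale the
variables by its marginal, and measure the effect by entropy. We apply this
device to the terms of the series $\sum|a_\alpha z^\alpha|$, both before and
after conditioning on the scale of the smallest variable in a monomial. The
two applications give the second indices $p$ and $m$, and the larger of the
two turns out to be exact.

A second problem goes back to Hardy and Littlewood \cite{HL}. Given
$\Lambda\subset\N^m$, one asks how summable the coefficients of a bounded
$m$-linear form on $\ell_{p_1}\times\cdots\times\ell_{p_m}$ must be along
$\Lambda$. For $\Lambda=\N^m$ the answer is due to Praciano-Pereira \cite{PP}
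and to Dimant and Sevilla-Peris \cite{DS}. When every $p_l$ is infinite, Blei
expressed it through the combinatorial dimension of $\Lambda$ \cite{Blei}.
Bayart \cite{Bayart22} took up the general case and obtained bounds by means
of combinatorial dimension, multiple summing maps and random polynomials. The
same rescaling gives an exact formula for every $\Lambda$ and all
$p_1,\ldots,p_m$.

Throughout, $m\ge2$ and $r'$ denotes the exponent conjugate to $r$. For
$1<p\le\infty$ put
\[
 \rho:=\min\{p,2\},\qquad \kappa:=1-\frac1\rho,\qquad
 \frac1u:=\frac1p+\kappa,\qquad s:=\max\{m,p\},
\]
and
\begin{equation}\label{eq:q}
 \frac1q:=\frac1u-\frac\kappa m=
 \begin{cases}
 1-\dfrac1{mp'},&1<p\le2,\\[3mm]
 \dfrac{m-1}{2m}+\dfrac1p,&2\le p\le\infty.
 \end{cases}
\end{equation}
Thus $0<\kappa\le\frac12$ and $1\le u<q<p$. Let $z^*$ be the decreasing
rearrangement of $|z|$. The Lorentz space $\ell_{q,s}$ consists of the
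sequences $z$ with $(n^{1/q-1/s}z_n^*)_n\in\ell_s$.

Our main result is the following.

\begin{mainthm}\label{thm:A}
For every $m\ge2$ and $1<p\le\infty$,
\[
 \mon\Pol(^m\ell_p)=\ell_{q,\max\{m,p\}}.
\]
\end{mainthm}

In particular, the inclusion in $\ell_{q,\infty}$ is strict for every finite
$p$, and the set equals $\ell_{q,p}$ exactly when $p\ge m$.

Theorem~\ref{thm:A} will be deduced from a quantitative statement. Write
$\|P\|_p:=\sup_{\|x\|_p\le1}|P(x)|$, and define the majorant function
\[
 \Maj_m(z):=\sup\Bigl\{\sum_{|\alpha|=m}|a_\alpha(P)z^\alpha|:\
 P\in\Pol(^m\ell_p),\ \|P\|_p\le1\Bigr\}.
\]
We compare it with the explicit quantity
\[
 \Nor_m(z):=\|z\|_p+m^{-\kappa}
 \bigl\|\bigl(2^{-\kappa k}Z(2^{km})\bigr)_{k\ge1}\bigr\|_s,
 \qquad\text{where}\quad
 Z(n):=\Bigl(\sum_{j\le n}(z_j^*)^u\Bigr)^{1/u}.
\]
Both may be infinite. The comparison is uniform in the degree, so it also
applies to the space $H_b(\ell_p)$ of entire functions that are bounded on
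bounded sets.

\begin{mainthm}\label{thm:B}
Let $1<p\le\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a constant $C_p$, depending only on $p$, such that for all
$m\ge2$ and $z\in\C^\N$,
\[
 C_p^{-1}\Nor_m(z)\le\Maj_m(z)^{1/m}\le C_p\,\Nor_m(z).
\]
\item A sequence $z$ belongs to $\mon H_b(\ell_p)$ if and only if
$\sup_{n\ge2}Z(n)/(\log n)^\kappa<\infty$.
\end{enumerate}
\end{mainthm}

Part (ii) was proved in \cite{GMMS} for $p\le2$, and for $p=\infty$ it follows
from \cite{BDFMS}. Our contribution to it is the range $2<p<\infty$.

For the second problem, let $\Lambda\subset\N^m$ be infinite and
$\bp=(p_1,\ldots,p_m)\in[1,\infty]^m$. For an $m$-linear form $T$ write
$T_\bj:=T(e_{j_1},\ldots,e_{j_m})$. Let $\HL(\Lambda,\bp)\in[1,\infty]$ be the
infimum of the $r\ge1$ such that $(T_\bj)_{\bj\in\Lambda}\in\ell_r(\Lambda)$
for every bounded $T$ on $\ell_{p_1}\times\cdots\times\ell_{p_m}$.

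For a finite set $E\subset\N^m$, let $n_l(E)$ be the number of values of the
$l$th coordinate on $E$, and let $\Delta_l(E)$ be the largest number of points
of $E$ with a common $l$th coordinate. We call $\theta\in[0,1]^m$ a
\emph{profile} of $\Lambda$ if there are finite sets $E_N\subset\Lambda$ with
$|E_N|\to\infty$ and
\begin{equation}\label{eq:profile}
 n_l(E_N)=|E_N|^{\theta_l+o(1)},\qquad
 \Delta_l(E_N)=|E_N|^{1-\theta_l+o(1)}\qquad(1\le l\le m).
\end{equation}
The set $\Sigma(\Lambda)$ of profiles is nonempty by Lemma~\ref{lem:regular}.
It determines the exponent for all $\bp$ at once.

\begin{mainthm}\label{thm:C}
For every infinite $\Lambda\subset\N^m$ and every $\bp\in[1,\infty]^m$,
\[
 \frac1{\HL(\Lambda,\bp)}
 =\max\Bigl\{0,\inf_{\theta\in\Sigma(\Lambda)}\Phi(\theta)\Bigr\},
 \qquad
 \Phi(\theta):=\frac12+\frac12\max_l\theta_l-\sum_{l=1}^m\frac{\theta_l}{p_l}.
\]
\end{mainthm}

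\section{Proof mechanisms}

The upper bounds in all three theorems come from rescaling. The matching lower
bounds come from random signs.

\medskip
\noindent\textbf{Rescaling by the marginal of the majorant.}\par\smallskip
Consider $P(x)=ax_1x_2+bx_1x_3$ with $ab\ne0$, and a point $z$ with positive
coordinates. Put
\[
 M:=|a|z_1z_2+|b|z_1z_3,\qquad \mu:=|a|z_1z_2/M.
\]
Let the random multi-index $\alpha$ be $(1,1,0)$ with probability $\mu$ and
$(1,0,1)$ otherwise. Then
\[
 t:=\tfrac12\,\E\alpha=\bigl(\tfrac12,\tfrac\mu2,\tfrac{1-\mu}2\bigr)
\]
is a probability vector, so the polydisc with radii $t_j^{1/p}$ lies in the
unit ball of $\ell_p$. This is the construction of \cite{PT}, with the terms of
the majorant as weights in place of powers of the coefficients. If $H$ denotes
Shannon entropy, then
\[
 \log M=\E\log|a_\alpha|+H(\alpha)+\E\log z^\alpha .
\]
A derivative estimate on the chosen polydisc bounds the first two terms by
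entropies alone (Lemma~\ref{lem:entropy}). The coefficients thereby drop out
of the problem.

\medskip
\noindent\textbf{Conditioning on the scale.}\par\smallskip
The index $s=\max\{m,p\}$ is already visible on diagonal polynomials. The
polynomial $\sum_k\lambda_kx_k^m$ is bounded on the unit ball of $\ell_p$
exactly when $\lambda\in\ell_{(s/m)'}$, and all such series converge absolutely
at $z$ exactly when $z\in\ell_s$.

In general the single variable $x_k$ is replaced by the block
\begin{equation}\label{eq:blocks}
 G_1:=\{1,\ldots,2^m\},\qquad
 G_k:=\{j:2^{(k-1)m}<j\le2^{km}\}\quad(k\ge2).
\end{equation}
Let $K$ be the number of the block containing the largest index that occurs in
$\alpha$. Sorting monomials by their largest index is also the starting point
of \cite{BDFMS,BDS,GMMS}. One rescaling for all values of $K$ costs
$\frac mpH(K)$, while a separate rescaling for each value costs $H(K)$. The
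cheaper choice costs $\frac msH(K)$, and this produces an $\ell_s$ norm over the
blocks.

\medskip
\noindent\textbf{Profiles.}\par\smallskip
The rectangles $\{1,\ldots,N\}\times\{1,\ldots,N^2\}$ have profile
$(\frac13,\frac23)$. These numbers are the entropies of the two coordinates of
a uniformly chosen point, divided by the entropy of the point. The same
interpretation holds asymptotically for every sequence satisfying
\eqref{eq:profile}. Each large set of coefficients contains a large subset of
this kind, and rescaling by its $m$ marginals produces the function $\Phi$.

\medskip
\noindent\textbf{Proof architecture.}
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lllll}
Lemma~\ref{lem:derivative} (derivatives)&$\to$&
 Lemmas~\ref{lem:entropy} and~\ref{lem:scale}&$\to$&
 Theorem~\ref{thm:B}(i), upper bound\\
Lemma~\ref{lem:signs} (signs)&$\to$&Lemma~\ref{lem:block}&$\to$&
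 Theorem~\ref{thm:B}(i), lower bound\\
&&Theorem~\ref{thm:B}(i)&$\to$&Theorems~\ref{thm:A} and~\ref{thm:B}(ii)\\
Lemma~\ref{lem:derivative} (derivatives)&$\to$&
 Lemma~\ref{lem:multi}, with Lemmas~\ref{lem:signs} and~\ref{lem:regular}&$\to$&
 Theorem~\ref{thm:C}
\end{tabular}
\end{center}

\part{Monomial convergence}

\section{Upper estimate for the majorant}

We first bound the coefficients of a polynomial on an arbitrary polydisc
inside the unit ball. We then let the coefficients select the polydisc, and
finally separate the scales.

\subsection{Derivative estimates}

We use Bayart's inequality \cite[Theorem~9]{Bayart02}: every $d$-homogeneous
polynomial $f$ on $\C^n$ satisfies
\begin{equation}\label{eq:khintchine}
 \|f\|_{L^2(\T^n)}\le2^{d/2}\|f\|_{L^1(\T^n)}.
\end{equation}
For $p\ge2$ the next lemma is a form of \cite[Lemma~3.1]{PT}, and the argument
goes back to \cite{DFOOS}. For $p<2$, the estimate \eqref{eq:BDS} in its proof
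is due to Bayart, Defant and Schl\"uters \cite{BDS}.

\begin{lemma}\label{lem:derivative}
Let $P(x)=\sum_{|\alpha|=m}a_\alpha x^\alpha$ be a polynomial on $\C^n$ with
$\|P\|_p\le1$, and let $w\in[0,\infty)^n$ satisfy $\|w\|_p\le1$. Then
\begin{equation}\label{eq:derivative}
 \sum_{i=1}^n\Bigl(\sum_{|\beta|=m-1}
 |a_{\beta+e_i}w^{\beta+e_i}|^\rho\Bigr)^{1/\rho}\le me^m.
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y$ lie in the unit ball of $\ell_p^n$. Cauchy's estimate for
$\lambda\mapsto P(x+\lambda y)$ on the circle $|\lambda|=1/m$ bounds its
derivative at $0$ by $m(1+1/m)^m$. Hence
\begin{equation}\label{eq:gradient}
 \|\nabla P(x)\|_{p'}\le em\qquad(\|x\|_p\le1).
\end{equation}
Note that $\partial_iP(x)=\sum_\beta(\beta_i+1)a_{\beta+e_i}x^\beta$. Products
of vectors are taken coordinatewise.

Suppose that $p\ge2$, so $\rho=2$. By Parseval's identity,
\eqref{eq:khintchine} and \eqref{eq:gradient}, the left side of
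\eqref{eq:derivative} is at most
\[
 \sum_iw_i\|\partial_iP(w\,\cdot)\|_{L^2(\T^n)}
 \le2^{(m-1)/2}\int_{\T^n}\sum_iw_i|\partial_iP(w\zeta)|\,d\zeta
 \le2^{(m-1)/2}em\le me^m.
\]

Suppose that $p<2$, so $\rho=p$. Fix $\beta$ and take the unit vector
$x_j:=(\beta_j/(m-1))^{1/p}$. It satisfies
\[
 (x^\beta)^{-p}=\frac{(m-1)^{m-1}}{\prod_j\beta_j^{\beta_j}}
 \le e^{m-1}\frac{(m-1)!}{\beta!}.
\]
The Fourier coefficient of $\zeta\mapsto\nabla P(x\zeta)$ at $\beta$ has
$\ell_{p'}$ norm at most $em$, by \eqref{eq:gradient}. Therefore
\begin{equation}\label{eq:BDS}
 \Bigl(\sum_i|a_{\beta+e_i}|^{p'}\Bigr)^{1/p'}
 \le me^m\Bigl(\frac{(m-1)!}{\beta!}\Bigr)^{1/p}.
\end{equation}
Apply H\"older's inequality in $i$, and then Minkowski's inequality, using
$p'\ge p$. The left side of \eqref{eq:derivative} is at most
\[
 \Bigl(\sum_i\Bigl(\sum_\beta|a_{\beta+e_i}|^pw^{p\beta}\Bigr)^{p'/p}\Bigr)^{1/p'}
 \le\Bigl(\sum_\beta w^{p\beta}
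 \Bigl(\sum_i|a_{\beta+e_i}|^{p'}\Bigr)^{p/p'}\Bigr)^{1/p}.
\]
By \eqref{eq:BDS} and the multinomial theorem, this is at most
$me^m\|w\|_p^{m-1}$.
\end{proof}

\subsection{Rescaling by a marginal}

All random variables below take finitely many values. For a probability vector
$t$ we write $H(t):=-\sum_jt_j\log t_j$, and $H(X)$ is the entropy of the law
of $X$. We use the chain rule, the fact that conditioning does not increase
entropy, and the following bound for a convex combination of probability
vectors (see \cite[Chapter~2]{CT}):
\begin{equation}\label{eq:mixture}
 H\Bigl(\sum_k\lambda_kt^{(k)}\Bigr)\le H(\lambda)+\sum_k\lambda_kH(t^{(k)}).
\end{equation}
If a function $c\ge0$ is positive on the range of $X$, Jensen's inequality
gives
\begin{equation}\label{eq:gibbs}
 \E\log c(X)+\frac1rH(X)\le\log\|c\|_r\qquad(1\le r\le\infty).
\end{equation}
Applying this to $Y$ conditionally on $X$, and then to $X$ with exponent $1$,
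we get
\begin{equation}\label{eq:gibbs2}
 \E\log c(X,Y)+H(X)+\frac1rH(Y\mid X)
 \le\log\sum_x\Bigl(\sum_yc(x,y)^r\Bigr)^{1/r}.
\end{equation}

The next lemma carries out the computation of \cite[Lemmas~3.2 and~4.1]{PT} for
an arbitrary distribution on the monomials. This freedom will allow us to
condition.

\begin{lemma}\label{lem:entropy}
Let $P$ be as in Lemma~\ref{lem:derivative}. Let $I$ be a random index and
$\beta$ a random multi-index of degree $m-1$. Put $\alpha:=\beta+e_I$ and
$t:=\E\alpha/m$, and assume that $a_\alpha\ne0$ almost surely. Then
\[
 \E\log|a_\alpha|+H(I,\beta)
 \le\log(me^m)+\frac mpH(t)+\kappa H(\beta\mid I).
\]
\end{lemma}

\begin{proof}
Put $w_j:=t_j^{1/p}$, with $w_j:=1$ if $p=\infty$. Then $\|w\|_p=1$. If
$t_j=0$, then $\alpha_j=0$ almost surely. So $w^\alpha>0$ almost surely, and
\[
 \E\log w^\alpha=\frac1p\sum_jmt_j\log t_j=-\frac mpH(t).
\]
Apply \eqref{eq:gibbs2} to $c(i,\beta):=|a_{\beta+e_i}|w^{\beta+e_i}$ with
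$r=\rho$, and use Lemma~\ref{lem:derivative}. This gives
\[
 \E\log|a_\alpha|-\frac mpH(t)+H(I)+(1-\kappa)H(\beta\mid I)\le\log(me^m).
\]
Since $H(I)+H(\beta\mid I)=H(I,\beta)$, the lemma follows.
\end{proof}

\subsection{The contribution of one scale}

The quantities $\Maj_m(z)$ and $\Nor_m(z)$ are the suprema of their values at
the finite truncations of $z$. On finitely supported sequences, both depend
only on $z^*$. In proving Theorem~\ref{thm:B}(i) we may therefore assume that
\begin{equation}\label{eq:decreasing}
 z_1\ge\cdots\ge z_n>0=z_{n+1}=z_{n+2}=\cdots,
\end{equation}
and work with polynomials on $\C^n$. With the blocks $G_k$ of
\eqref{eq:blocks} we associate the numbers
\[
 B_k:=\|z\|_p+m^{-\kappa}Z(2^{km}).
\]

\begin{lemma}\label{lem:scale}
Let $I$ be a random index in $G_k\cap[1,n]$, and let $\beta$ be a random
multi-index of degree $m-1$ supported in $[1,\min\{n,2^{km}\}]$. Put
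$\alpha:=\beta+e_I$ and $t:=\E\alpha/m$. Then
\[
 \Psi:=\E\log z^\alpha+\frac mpH(t)+\kappa H(\beta)
 \le m\log\bigl(2e\,2^{-\kappa k}B_k\bigr).
\]
\end{lemma}

\begin{proof}
Let $J$ be a random index with law $\tau:=\E\beta/(m-1)$. The vector $t$ is the
mixture of the laws of $J$ and $I$ with weights $(m-1)/m$ and $1/m$. By
\eqref{eq:mixture},
\[
 mH(t)\le m\log2+(m-1)H(J)+H(I).
\]
To bound $H(\beta)$, put $v_j:=m\tau_j/(1+m\tau_j)$. Summing over all
multi-indices $\gamma$, we have
$\sum_\gamma v^\gamma=\prod_j(1+m\tau_j)\le e^m$. So \eqref{eq:gibbs} gives
\[
 H(\beta)\le m-\E\log v^\beta
 =m+(m-1)\,\E\log\Bigl(1+\frac1{m\tau_J}\Bigr).
\]
Also $\E\log z^\alpha=\E\log z_I+(m-1)\E\log z_J$ and $H(J)=-\E\log\tau_J$.
Since $1/p+\kappa\le1$, we obtain
\begin{equation}\label{eq:Psi}
 \Psi\le m+\Bigl(\E\log z_I+\frac1pH(I)\Bigr)+(m-1)\,\E\log W,
 \qquad W:=z_J\tau_J^{-1/p}\Bigl(1+\frac1{m\tau_J}\Bigr)^\kappa.
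\end{equation}

From $(1+x)^\kappa\le1+x^\kappa$ and H\"older's inequality,
\[
 \E W\le\sum_{\tau_j>0}z_j\tau_j^{1-1/p}
 +m^{-\kappa}\sum_{\tau_j>0}z_j\tau_j^{1-1/u}\le B_k.
\]
Hence $\E\log W\le\log B_k$.

By \eqref{eq:gibbs}, the term in parentheses in \eqref{eq:Psi} is at most
$\log\|z\one_{G_k}\|_p$. For $j\in G_k$, monotonicity gives
$z_j\le2^{-(k-1)m/u}Z(2^{km})$. Therefore
\[
 \|z\one_{G_k}\|_p
 \le\|z\one_{G_k}\|_u^{u/p}\,\|z\one_{G_k}\|_\infty^{1-u/p}
 \le2^{-\kappa(k-1)m}Z(2^{km})
 \le m^\kappa2^{\kappa m}\,2^{-\kappa km}B_k.
\]
Finally, $m^\kappa2^{\kappa m}\le2^m$ because $\kappa\le\frac12$. Substituting
these bounds in \eqref{eq:Psi} proves the lemma.
\end{proof}

\subsection{Proof of Theorem B(i): the upper bound}

Let $z$ satisfy \eqref{eq:decreasing}, let $P\ne0$ be $m$-homogeneous on $\C^n$
with $\|P\|_p\le1$, and put $M:=\sum_\alpha|a_\alpha|z^\alpha$. Choose $\alpha$
at random with probability $|a_\alpha|z^\alpha/M$. By the definition of
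entropy,
\begin{equation}\label{eq:logM}
 \log M=\E\log|a_\alpha|+H(\alpha)+\E\log z^\alpha.
\end{equation}
Let $I$ be the largest index with $\alpha_I>0$, let $\beta:=\alpha-e_I$, and
define $K$ by $I\in G_K$. The pair $(I,\beta)$ and $\alpha$ determine each
other, and $K$ is a function of $I$. Put $t^{(k)}:=\E[\alpha\mid K=k]/m$ and
\[
 R:=\log(me^m)+\frac mp\,\E H(t^{(K)})+\kappa H(\beta\mid K).
\]

First apply Lemma~\ref{lem:entropy} to $(I,\beta)$. By \eqref{eq:mixture} we
have $H(t)\le H(K)+\E H(t^{(K)})$, and also
$H(\beta\mid I)\le H(\beta\mid K)$. Hence
\[
 \E\log|a_\alpha|+H(\alpha)\le R+\frac mpH(K).
\]
Next apply Lemma~\ref{lem:entropy} to the law of $(I,\beta)$ conditioned on
$K=k$, and average over $k$. Since $H(\alpha)=H(K)+H(\alpha\mid K)$, this gives
\[
 \E\log|a_\alpha|+H(\alpha)\le R+H(K).
\]

We have $\min\{m/p,1\}=m/s$. Insert the better of the two bounds in
\eqref{eq:logM}, and apply Lemma~\ref{lem:scale} to each conditional law. Using
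\eqref{eq:gibbs} in the second line, we find
\begin{align*}
 \log M&\le\log(me^m)+m\log(2e)
 +m\Bigl(\E\log\bigl(2^{-\kappa K}B_K\bigr)+\frac1sH(K)\Bigr)\\
 &\le\log(me^m)+m\log(2e)+m\log\bigl\|(2^{-\kappa k}B_k)_{k\ge1}\bigr\|_s.
\end{align*}
Since $m^{1/m}\le\frac32$ and $\sum_{k\ge1}2^{-\kappa k}=(2^\kappa-1)^{-1}\ge1$,
we conclude that
\[
 \Maj_m(z)^{1/m}\le\frac{3e^2}{2^\kappa-1}\,\Nor_m(z).
\]
This is the upper bound in Theorem~\ref{thm:B}(i).

\section{Lower estimate for the majorant}

We place a random polynomial on each block $G_k$ and combine the blocks as in
a diagonal polynomial.

\subsection{Random signs}

The two lemmas below are versions of the Kahane--Salem--Zygmund inequality; see
\cite{MT,Boas,Bayart12} for its forms on $\ell_p$. We give the proofs because
we need to follow the dependence on $m$.

\begin{lemma}\label{lem:signs}
Let $L_1,\ldots,L_N$ be $m$-linear forms on a product of complex normed spaces,
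each of dimension at most $d$. Suppose that $V>0$ and that
$\sum_\nu|L_\nu(x)|^2\le V$ on the product of the unit balls. Then there are
signs $\varepsilon_\nu=\pm1$ such that
\[
 \Bigl\|\sum_\nu\varepsilon_\nu L_\nu\Bigr\|\le10m\sqrt{dV}.
\]
\end{lemma}

\begin{proof}
Each unit ball contains a $\frac1{2m}$-net with at most
$(1+4m)^{2d}\le e^{4md}$ points. The norm of an $m$-linear form is at most twice
its maximum modulus on the product of these nets. Choose the signs
independently and uniformly. At a point $x$ of the product, Hoeffding's
inequality for the real and imaginary parts gives
\[
 \mathbb P\Bigl(\Bigl|\sum_\nu\varepsilon_\nu L_\nu(x)\Bigr|>5m\sqrt{dV}\Bigr)
 \le4e^{-25m^2d/4}.
\]
There are at most $e^{4m^2d}$ such points, and $4e^{-9m^2d/4}<1$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $z$ satisfy \eqref{eq:decreasing}. For each $k\ge1$ there is an
$m$-homogeneous polynomial $P_k$ in the variables indexed by $G_k$ such that
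$|P_k(x)|\le\|x\one_{G_k}\|_p^m$ for all $x$, and
\[
 \sum_\alpha|a_\alpha(P_k)|z^\alpha=b_k^m,
 \qquad\text{where}\quad b_k:=\frac{\|z\one_{G_k}\|_u}{5\,(2^km)^\kappa}.
\]
\end{lemma}

\begin{proof}
For $\alpha$ of degree $m$ supported in $G_k$, let
\[
 L_\alpha(x^{(1)},\ldots,x^{(m)})
 :=\sum_{e_{j_1}+\cdots+e_{j_m}=\alpha}x^{(1)}_{j_1}\cdots x^{(m)}_{j_m}.
\]
This sum has $m!/\alpha!\le m!$ terms. By the Cauchy--Schwarz inequality,
$\sum_\alpha|L_\alpha|^2\le m!$ on the product of the Euclidean unit balls.
Lemma~\ref{lem:signs} gives signs for which
$T:=\sum_\alpha\varepsilon_\alpha L_\alpha$ has norm at most
$10m(2^{km}m!)^{1/2}$ on $\ell_2(G_k)^m$. On $\ell_1(G_k)^m$ its norm is $1$,
since its coefficients are $\pm1$. Multilinear complex interpolation
\cite[Theorems~4.4.1 and~5.1.1]{BL}, with parameter $2\kappa$, bounds its norm
on $\ell_\rho(G_k)^m$ by
\[
 (10m)^{2\kappa}(2^{km}m!)^\kappa\le\bigl(5\,(2^km)^\kappa\bigr)^m.
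\]
Here we used $2\kappa\le1$ and $10m\le5^m$.

Choose $y\ge0$ supported in $G_k$, with $\|y\|_{u'}\le1$ and
$\sum_jy_jz_j=\|z\one_{G_k}\|_u$. Since $1/u'+1/p=1/\rho$, we have
$\|yx\|_\rho\le\|x\one_{G_k}\|_p$. Thus
\[
 P_k(x):=\frac{T(yx,\ldots,yx)}{(5\,(2^km)^\kappa)^m}
 =\frac1{(5\,(2^km)^\kappa)^m}
 \sum_\alpha\varepsilon_\alpha\frac{m!}{\alpha!}y^\alpha x^\alpha
\]
satisfies the required bound. The multinomial theorem gives the value of its
majorant.
\end{proof}

\subsection{Proof of Theorem B(i): the lower bound}

Let $z$ satisfy \eqref{eq:decreasing}. Let $\lambda\ge0$ be finitely supported
with $\|\lambda\|_{(s/m)'}\le1$, and put $P:=\sum_k\lambda_kP_k$. By H\"older's
inequality and $s\ge p$,
\[
 |P(x)|\le\bigl\|(\|x\one_{G_k}\|_p)_k\bigr\|_s^m\le\|x\|_p^m.
\]
The $P_k$ have no monomial in common, so $\Maj_m(z)\ge\sum_k\lambda_kb_k^m$.
Taking the supremum over $\lambda$ gives $\Maj_m(z)^{1/m}\ge\|b\|_s$.

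Since $Z(2^{km})\le\sum_{l\le k}\|z\one_{G_l}\|_u$, we have
\[
 m^{-\kappa}2^{-\kappa k}Z(2^{km})\le5\sum_{l\le k}2^{-\kappa(k-l)}b_l.
\]
By Young's convolution inequality, the $\ell_s$ norm of the left side is at most
$5(1-2^{-\kappa})^{-1}\|b\|_s$. Finally, the $m$th power of a linear functional
that norms $z$ shows that $\Maj_m(z)^{1/m}\ge\|z\|_p$. Therefore
\[
 \Nor_m(z)\le\Bigl(1+\frac5{1-2^{-\kappa}}\Bigr)\Maj_m(z)^{1/m},
\]
and Theorem~\ref{thm:B}(i) is proved.

\section{The sets of monomial convergence}

\subsection{Proof of Theorem A: homogeneous polynomials}

By the uniform boundedness principle, $z\in\mon\Pol(^m\ell_p)$ if and only if
$\Maj_m(z)<\infty$. By Theorem~\ref{thm:B}(i), this holds if and only if
$\Nor_m(z)<\infty$. An unbounded sequence fails this condition and is not in
$\ell_{q,s}$, so we assume that $z$ is bounded. Put
\[
 \gamma_k:=2^{km/q}z^*_{2^{km}}\qquad(k\ge0).
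\]
Since $z^*$ is decreasing, $z\in\ell_{q,s}$ if and only if $\gamma\in\ell_s$.
Monotonicity also gives, for $k\ge1$,
\[
 2^{km/u}z^*_{2^{km}}\le Z(2^{km})
 \le\sum_{l=0}^{k-1}2^{(l+1)m/u}z^*_{2^{lm}}.
\]
As $m/u=m/q+\kappa$, this can be written
\[
 \gamma_k\le2^{-\kappa k}Z(2^{km})
 \le2^{m/u}\sum_{l=0}^{k-1}2^{-\kappa(k-l)}\gamma_l.
\]
By Young's inequality, the second term of $\Nor_m(z)$ is finite exactly when
$z\in\ell_{q,s}$. In that case the first term is finite too, since
$z_n^*=O(n^{-1/q})$ and $q<p$. This proves Theorem~\ref{thm:A}.

\subsection{Proof of Theorem B(ii): entire functions of bounded type}

By Cauchy's estimates, $H_b(\ell_p)$ consists of the series $\sum_mP_m$ with
$P_m\in\Pol(^m\ell_p)$ and $\|P_m\|_p^{1/m}\to0$. We claim that
\begin{equation}\label{eq:Hb}
 z\in\mon H_b(\ell_p)\quad\Longleftrightarrow\quad
 \sup_{m\ge2}\Maj_m(z)^{1/m}<\infty.
\end{equation}
If the supremum is finite, then $z\in\ell_p$, which takes care of the linear
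term, and $\sum_{m\ge2}\|P_m\|_p\Maj_m(z)$ converges. Conversely, let
$z\in\mon H_b(\ell_p)$, so that every $\Maj_m(z)$ is finite. Suppose that
$\Maj_m(z)^{1/m}\to\infty$ along a sequence of degrees. For these degrees,
choose $P_m$ with majorant $1$ at $z$ and $\|P_m\|_p\le2/\Maj_m(z)$. Their sum
belongs to $H_b(\ell_p)$ and has infinite majorant at $z$. This contradiction
proves \eqref{eq:Hb}.

By Theorem~\ref{thm:B}(i), it remains to decide when $\sup_m\Nor_m(z)$ is
finite. The term $k=1$ gives $\Nor_m(z)\ge(2m)^{-\kappa}Z(2^m)$, so finiteness
implies $Z(n)=O((\log n)^\kappa)$. Conversely, let $Z(n)\le A(\log_2n)^\kappa$
for $n\ge2$. Then $z\in\ell_p$, because $z_n^*\le n^{-1/u}Z(n)$ and $u<p$.
Moreover, for every $m$,
\[
 \Nor_m(z)\le\|z\|_p+A\sum_{k\ge1}2^{-\kappa k}k^\kappa .
\]
This proves Theorem~\ref{thm:B}(ii).

\part{Arbitrary sets of indices}

\section{Summability exponents and profiles}

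\subsection{Rescaling and regularization}

For a multilinear form, each group of variables is rescaled by its own
marginal.

\begin{lemma}\label{lem:multi}
Let $T$ be an $m$-linear form of norm at most $1$ on
$\ell_{p_1}\times\cdots\times\ell_{p_m}$. Let $J=(J_1,\ldots,J_m)$ be a random
point of $\N^m$ with finitely many values, such that $T_J\ne0$ almost surely.
Then
\[
 \E\log|T_J|+\frac12H(J)+\frac12\max_lH(J_l)-\sum_{l=1}^m\frac{H(J_l)}{p_l}
 \le\log(me^m).
\]
\end{lemma}

\begin{proof}
Put $w^{(l)}_j:=\mathbb P(J_l=j)^{1/p_l}$ if this probability is positive, and
$w^{(l)}_j:=0$ otherwise. Then $T(w^{(1)}x^{(1)},\ldots,w^{(m)}x^{(m)})$ is an
$m$-homogeneous polynomial in finitely many variables $x^{(l)}_j$, bounded by
$1$ on the polydisc. Its coefficients have moduli
$c_\bj:=|T_\bj|\prod_lw^{(l)}_{j_l}$.

Fix $l$. Apply Lemma~\ref{lem:derivative} to this polynomial with $p=\infty$
and all radii equal to $1$, and keep only the terms of the outer sum that
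belong to the $l$th group. We get
\[
 \sum_j\Bigl(\sum_{\bj:\,j_l=j}c_\bj^2\Bigr)^{1/2}\le me^m.
\]
By \eqref{eq:gibbs2},
$\E\log c_J+H(J_l)+\frac12H(J\mid J_l)\le\log(me^m)$. The lemma follows, since
$H(J\mid J_l)=H(J)-H(J_l)$ and
$\E\log c_J=\E\log|T_J|-\sum_\nu H(J_\nu)/p_\nu$.
\end{proof}

A standard dyadic pigeonhole argument finds a profile inside any sequence of
large sets.

\begin{lemma}\label{lem:regular}
Let $E_N\subset\Lambda$ be finite sets with $|E_N|\to\infty$. After passing to a
subsequence, there are subsets $F_N\subset E_N$ with $|F_N|=|E_N|^{1-o(1)}$
that satisfy \eqref{eq:profile} for some $\theta\in[0,1]^m$.
\end{lemma}

\begin{proof}
For $\bj\in E_N$, let $d_l(\bj)$ be the number of points of $E_N$ whose $l$th
coordinate is $j_l$. Partition $E_N$ according to the vector
$(\lfloor\log_2d_l(\bj)\rfloor)_{l\le m}$. Let $F_N$ be a largest class, and let
$(k_l)_{l\le m}$ be its vector. Then
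\[
 |F_N|\ge\frac{|E_N|}{(1+\log_2|E_N|)^m},\qquad
 \Delta_l(F_N)\le2^{k_l+1},\qquad n_l(F_N)\le2^{-k_l}|E_N|.
\]
Hence $|F_N|\le n_l(F_N)\Delta_l(F_N)\le2|E_N|=|F_N|^{1+o(1)}$. It remains to
choose a subsequence along which each ratio $\log n_l(F_N)/\log|F_N|$
converges.
\end{proof}

\subsection{Proof of Theorem C: the optimal exponent}

Put $h:=\inf_{\theta\in\Sigma(\Lambda)}\Phi(\theta)$, and note that $h\le1$.

We first show that $1/\HL(\Lambda,\bp)\ge h$. We may assume that $h>0$. Let
$\|T\|\le1$ and $0<h_0<h$. We claim that
\begin{equation}\label{eq:small}
 \min_{\bj\in E}|T_\bj|\le|E|^{-h_0}
\end{equation}
for all finite $E\subset\Lambda$ of sufficiently large cardinality. Otherwise
\eqref{eq:small} fails for a sequence $E_N$ with $|E_N|\to\infty$. Take $F_N$
and $\theta$ from Lemma~\ref{lem:regular}, and let $J$ be uniform on $F_N$. Then
$H(J)=\log|F_N|$ and
\[
 \log\frac{|F_N|}{\Delta_l(F_N)}\le H(J_l)\le\log n_l(F_N),
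\]
so that $H(J_l)=(\theta_l+o(1))\log|F_N|$. Lemma~\ref{lem:multi} gives
\[
 -h_0\log|E_N|+(\Phi(\theta)+o(1))\log|F_N|\le\log(me^m).
\]
Thus $\Phi(\theta)\le h_0<h$, a contradiction. By \eqref{eq:small}, the $N$th
term of the decreasing rearrangement of $(|T_\bj|)_{\bj\in\Lambda}$ is at most
$N^{-h_0}$ for large $N$. Hence $(T_\bj)_{\bj\in\Lambda}\in\ell_r(\Lambda)$ for
every $r>1/h_0$. Letting $h_0\uparrow h$ gives the desired inequality.

Conversely, let $1\le r<\infty$, and suppose that
$(T_\bj)_{\bj\in\Lambda}\in\ell_r(\Lambda)$ for every bounded $T$. By the closed
graph theorem there is a constant $C$ with
\begin{equation}\label{eq:closed}
 \|(T_\bj)_{\bj\in\Lambda}\|_r\le C\|T\|.
\end{equation}
Fix a profile $\theta$ and sets $E_N$ as in \eqref{eq:profile}. We must show that
$1/r\le\Phi(\theta)$. Put
\[
 S:=\{l:\theta_l>0\},\qquad\sigma:=\sum_{l\in S}\frac1{p_l},
 \qquad L_\bj(x):=x^{(1)}_{j_1}\cdots x^{(m)}_{j_m}.
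\]

\smallskip
\noindent\emph{The case $\sigma\le\frac12$.}
Let each $x^{(l)}$ lie in the unit ball of $\ell_{p_l}$. The family
$(x^{(l)}_{j_l})_{\bj\in E_N}$ has $\ell_{p_l}$ norm at most
$\Delta_l(E_N)^{1/p_l}$. By H\"older's inequality,
\[
 \sum_{\bj\in E_N}|L_\bj(x)|^2
 \le\sum_{\bj\in E_N}\prod_{l\in S}|x^{(l)}_{j_l}|^2
 \le|E_N|^{1-2\sigma}\prod_{l\in S}\Delta_l(E_N)^{2/p_l}
 =|E_N|^{1-2\sum_l\theta_l/p_l+o(1)}.
\]
These forms involve only $n_l(E_N)$ coordinates of $x^{(l)}$.
Lemma~\ref{lem:signs}, with $d=\max_ln_l(E_N)$, gives a form
$\sum_{\bj\in E_N}\varepsilon_\bj L_\bj$ of norm at most
$|E_N|^{\Phi(\theta)+o(1)}$. For this form the left side of \eqref{eq:closed} is
$|E_N|^{1/r}$. Hence $1/r\le\Phi(\theta)$.

\smallskip
\noindent\emph{The case $\sigma>\frac12$.}
Select a point of $E_N$, discard every point that agrees with it in some
coordinate $l\in S$, and repeat. The selected points form a set $D_N$ on which
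each coordinate in $S$ is injective. Since $\theta_l>0$ for $l\in S$,
\[
 |D_N|\ge\frac{|E_N|}{\sum_{l\in S}\Delta_l(E_N)}\longrightarrow\infty.
\]
By H\"older's inequality, $\sum_{\bj\in D_N}L_\bj$ has norm at most
$|D_N|^{\max\{1-\sigma,0\}}$. As $1/r>0$, inequality \eqref{eq:closed} forces
$1/r\le1-\sigma$. Since $\frac12-\sigma<0$ and $\max_l\theta_l\le1$,
\[
 1-\sigma\le\frac12+\Bigl(\frac12-\sigma\Bigr)\max_l\theta_l\le\Phi(\theta).
\]

In both cases $1/r\le\Phi(\theta)$, and so $1/r\le h$. In particular, no finite
$r$ is possible when $h\le0$. This proves Theorem~\ref{thm:C}.

\begin{remark}
Let $\psi(n)$ be the largest cardinality of a set $E\subset\Lambda$ with
$\max_ln_l(E)\le n$. The combinatorial dimension of $\Lambda$ is
$d:=\limsup_n\log\psi(n)/\log n$. Every profile has $\max_l\theta_l\ge1/d$, and
Lemma~\ref{lem:regular}, applied to extremal sets, gives a profile with
equality. So for $\bp=(\infty,\ldots,\infty)$, Theorem~\ref{thm:C} reduces to
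Blei's exponent $2d/(d+1)$. For $\Lambda=\N^m$ the infimum is attained at
$(\frac1m,\ldots,\frac1m)$ if $\sum_l1/p_l\le\frac12$, and at $(1,\ldots,1)$
otherwise. These two profiles give the two classical Hardy--Littlewood
exponents of \cite{PP,DS}.
\end{remark}

\end{document}
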